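\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Add}{\mathcal{A}^{\mathit{dd}}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\dd}{\trianglelefteq}
\newcommand{\pc}{\mathbin{\|}}

\title{Delay-Dominance by Infinite Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compositional synthesis builds the processes of a distributed system one at a time. It therefore needs a requirement on strategies that survives parallel composition. For liveness specifications, Finkbeiner and Passing proposed delay-dominance. They showed that it is compositional whenever the specification automaton ensures bad prefixes, and that it is recognized by a universal co-B\"uchi automaton of exponential size, which places synthesis in 2EXPTIME. The two results have separate and lengthy proofs. In this paper, we derive both, at full strength, from one short lemma: strategies for the delay-dominance game can be played against each other along an infinite chain of words. A counterexample to either result yields a chain along which the time of the last visit to a rejecting state decreases forever. Besides textbook automata constructions, the proofs use only determinacy.
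\end{abstract}

\section{Introduction}\label{sec:intro}

Reactive synthesis turns a temporal specification into an implementation. For a system of several processes, one would like to treat each process on its own. A single process, however, can seldom guarantee a global specification. \emph{Remorsefree dominance}~\cite{DF11} therefore asks it to succeed only on those inputs on which success is possible. This requirement is preserved by composition for safety specifications~\cite{DF14}, but not for liveness. In the example of~\cite{FP22}, two processes must each send a message at some time. Either of them may postpone its message until it has seen the other one, and if both do so, nothing is ever sent.

Finkbeiner and Passing~\cite{FP22} rule out such postponement with \emph{delay-dominance}. Two computations are compared in a game on an alternating co-B\"uchi automaton $\A$ for the specification. Their main result has two parts. First, if $\A$ ensures bad prefixes, then a composition of delay-dominant strategies is delay-dominant. Their proof takes a shortest bad prefix, distinguishes which process is to blame for its last letter, and combines game strategies in each case. Second, a certain universal co-B\"uchi automaton recognizes exactly the delay-dominant strategies. This proof goes through translations between run trees and game strategies, and through a lemma on winning strategies that visit only finitely many rejecting states.

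In this paper, we prove both parts (Theorems~\ref{thm:comp} and~\ref{thm:uca}) by the same argument. A play of the game merely compares two numbers, namely the times at which two paths of $\A$ leave the rejecting states for good. Moreover, the order of the moves allows us to run infinitely many games side by side, each sharing a path with the next (Lemma~\ref{lem:chain}). If either part failed, these paths would give an infinite descending sequence of natural numbers. We thus need no shortest prefix, no assignment of blame, no reflexivity or transitivity of delay-dominance, and no special form of winning strategies. The hypotheses and the automaton are those of~\cite{FP22}, and no result of that paper is assumed. The main text explains the ideas, and the appendix contains the complete proofs.

\paragraph{Related Work.}
\emph{Delay-dominance}, the bad prefix criterion, the automaton construction, and the statements of our theorems are due to Finkbeiner and Passing~\cite{FP22}. They build on the use of bad prefixes and of universal projection by Damm and Finkbeiner~\cite{DF14}. The step of rerunning one process against the remaining variables of a given word also occurs in~\cite{FP22}; we iterate it. Delay-dominance is treated again in Passing's dissertation~\cite{Pas23}. Our comparisons refer only to the proofs in the full version of~\cite{FP22}, which are the simplest known to us.

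\emph{Simulation games} for alternating automata were studied by Fritz and Wilke~\cite{FW05}. They join two strategies of Duplicator to obtain transitivity, and they show that simulation implies language containment. The proof of Theorem~\ref{thm:dom} is this standard containment argument.

\emph{Infinite chains of strategies} are a classical tool of descriptive set theory. In the proofs of the periodicity theorems, they show that comparison games define well-founded relations; see Moschovakis~\cite[Chapter~6]{Mos09}. Lemma~\ref{lem:chain} adapts this technique. Our contribution is the observation that it yields both results on delay-dominance directly. A game that compares the signatures of two parity games has been used, for a different purpose, by Skrzypczak~\cite{Skr18}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We fix a finite set $\Sigma$ of variables. A \emph{word} is a sequence $u=u_0u_1\ldots\in(2^\Sigma)^\omega$. Subscripts denote positions in a sequence, and superscripts enumerate sequences.

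\paragraph{Two-Player Games.}
Our games are turn-based, of perfect information, and finitely branching. Such a game is \emph{determined}, i.e., one player has a winning strategy, if the plays won by one of the players form a countable intersection of open sets~\cite{Wol55}. This covers the conditions ``an event occurs infinitely often'' and ``every request is eventually answered'', and hence all games below.

\paragraph{Automata.}
An alternating co-B\"uchi automaton (ACA) $\A=(Q,q_0,\delta,F)$ has a finite set $Q$ of states, an initial state $q_0$, rejecting states $F\subseteq Q$, and a positive Boolean formula $\delta(q,a)$ over $Q$ for each state $q$ and letter $a$. The constants true and false are represented by sink states. In the \emph{acceptance game} on a word $u$, two players build a path $\pi\in Q^\omega$ with $\pi_0=q_0$. They obtain $\pi_{j+1}$ from $\delta(\pi_j,u_j)$, with Eve resolving the disjunctions and Adam the conjunctions. Eve wins if $\pi$ visits $F$ finitely often. The language $\Lang(\A)$ consists of the words on which she has a winning strategy.

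For the specification automaton, we write $\delta(q,a)$ in disjunctive normal form, as a nonempty set of nonempty \emph{clauses} $c\subseteq Q$. Eve then picks a clause, and Adam picks a state in it. A \emph{run tree} is a strategy of Eve, its \emph{branches} are the paths consistent with it, and it is \emph{accepting} if it is winning. A universal co-B\"uchi automaton (UCA) has a transition relation instead of formulas, and it accepts if all its runs visit $F$ finitely often. We use three standard facts, and only in Section~\ref{sec:synthesis}.
\begin{enumerate}
\item[(F1)] An LTL formula $\varphi$ can be translated into an ACA with $O(|\varphi|)$ states (the dual of~\cite{MSS88}).
\item[(F2)] An ACA with $N$ states can be translated into a UCA with $2^{O(N)}$ states (the dual of~\cite{MH84}).
\item[(F3)] Given a UCA, one can decide in exponential time whether it accepts all computations of some strategy and, if so, compute a finite-state such strategy~\cite{KV05}.
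\end{enumerate}

\paragraph{Process Strategies.}
A process $p$ has disjoint sets $I_p,O_p\subseteq\Sigma$ of inputs and outputs. We write $u\sim_p w$ if the words $u$ and $w$ agree on all variables outside $O_p$. A strategy for $p$ is a function $s\colon(2^{I_p})^*\to2^{O_p}$. Running $s$ on a word $u$ overwrites the outputs of $p$ and produces the \emph{computation} $s[u]$ with
\[
s[u]_j=(u_j\setminus O_p)\cup s\bigl((u_0\cap I_p)\ldots(u_{j-1}\cap I_p)\bigr).
\]
As in a Moore machine, the outputs at position $j$ depend only on earlier letters. Variables that $p$ neither reads nor writes are carried along, so that all processes share one alphabet. Strategies need not be finite-state; Remark~\ref{rem:finite} shows that this choice is immaterial.

Processes $p_1,\dots,p_n$ have pairwise disjoint outputs. Their composition $p=p_1\pc\dots\pc p_n$ has outputs $O_p=\bigcup_iO_{p_i}$ and inputs $(\bigcup_iI_{p_i})\setminus O_p$. The strategy $s_1\pc\dots\pc s_n$ runs the strategies $s_i$ in lockstep. Its computations are the words $w$ with $s_i[w]=w$ for all $i$.

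\section{Delay-Dominance}\label{sec:dd}

In this section, we recall delay-dominance, introduce chains, and derive compositionality. We fix an ACA $\A=(Q,q_0,\delta,F)$.

\begin{definition}[Delay-Dominance Game~\cite{FP22}]
Let $u$ and $w$ be words. In the game $\game(u,w)$, Spoiler and Duplicator build a path $\alpha$ on $u$ and a path $\beta$ on $w$, with $\alpha_0=\beta_0=q_0$. Round $j$ has four moves:
\begin{enumerate}
\item Spoiler picks a clause $c\in\delta(\alpha_j,u_j)$.
\item Duplicator picks a clause $\hat c\in\delta(\beta_j,w_j)$.
\item Spoiler picks a state $\beta_{j+1}\in\hat c$.
\item Duplicator picks a state $\alpha_{j+1}\in c$.
\end{enumerate}
Duplicator wins the play if for every $j$ with $\beta_j\in F$ there is a $j'\geq j$ with $\alpha_{j'}\in F$. We write $u\dd w$ if Duplicator has a winning strategy.
\end{definition}

\begin{definition}[Delay-Dominant Strategy~\cite{FP22}]
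A strategy $s$ for $p$ is \emph{delay-dominant} if $t[u]\dd s[u]$ holds for all strategies $t$ for $p$ and all words $u$.
\end{definition}

Call a word $w$ \emph{$p$-optimal} if $u\dd w$ holds for all $u\sim_pw$. Every word $u$ equals $t[u]$ for the strategy $t$ that outputs $u_j\cap O_p$ at time $j$. Hence, $s$ is delay-dominant if, and only if, all its computations are $p$-optimal.

The winning condition has a numerical form. Define the \emph{delay} of a path $\pi$ by
\[
\ell(\pi)=\sup\{j+1\mid\pi_j\in F\}\in\mathbb N\cup\{\infty\},\qquad\text{where }\sup\emptyset=0.
\]
A run tree is accepting precisely if all its branches have finite delay, and
\begin{equation}\label{eq:win}
\text{Duplicator wins a play}\iff\ell(\alpha)\geq\ell(\beta).
\end{equation}
In the message example, take the deterministic automaton that stays in rejecting states until it has read both messages. The delay is then the number of steps needed to send them, and a process that waits for the other one loses by at least one step.

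Recall that $s$ is \emph{remorsefree dominant} for a formula $\varphi$ if $t[u]\models\varphi$ implies $s[u]\models\varphi$ for all $t$ and $u$. By~\eqref{eq:win}, a winning strategy of Duplicator turns finite delays on the first word into finite delays on the second. This gives the following; see Appendix~\ref{app:dom}.

\begin{theorem}\label{thm:dom}
Let $\A$ recognize the models of an LTL formula $\varphi$. Then every delay-dominant strategy is remorsefree dominant for $\varphi$.
\end{theorem}

Our main tool rests on a symmetry between the players. Duplicator in $\game(x,y)$ and Spoiler in $\game(y,x)$ make the same kind of choices: both pick the clauses on $y$ and the states on $x$.

\begin{definition}[Chain]
A \emph{link} from a word $x$ to a word $y$ is a strategy of Duplicator in $\game(x,y)$ or a strategy of Spoiler in $\game(y,x)$. A \emph{chain} consists of words $x^0,x^1,\dots$ and links $\lambda^k$ from $x^k$ to $x^{k+1}$, infinitely many of which are strategies of Spoiler.
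\end{definition}

Along a chain, each word gets its clauses from the link on its left and its states from the link on its right. In every round, the clauses can be determined from left to right. The states can then be determined from right to left, starting at the Spoiler links. The formal proof is in Appendix~\ref{app:chain}.

\begin{lemma}[Chain Lemma]\label{lem:chain}
For every chain and every run tree $r$ on $x^0$, there are paths $\pi^0,\pi^1,\dots$ such that $\pi^0$ is a branch of $r$ and, for every $k$, some play consistent with $\lambda^k$ builds $\pi^k$ on $x^k$ and $\pi^{k+1}$ on $x^{k+1}$.
\end{lemma}

If $\lambda^k$ is a winning strategy, then~\eqref{eq:win} gives $\ell(\pi^k)\geq\ell(\pi^{k+1})$, and the inequality is strict for a Spoiler link. A nonincreasing sequence in $\mathbb N\cup\{\infty\}$ drops only finitely often. Applying the lemma with any run tree, we obtain:

\begin{corollary}\label{cor:descent}
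No chain consists of winning strategies only.
\end{corollary}

We now turn to compositionality. In terms of optimal words, the criterion of Finkbeiner and Passing reads as follows.\footnote{The formula in their definition lists the strategy and its alternative in reverse order. We follow the meaning that their text explains and their proof uses.}

\begin{definition}[Bad Prefixes~\cite{FP22}]
The ACA $\A$ \emph{ensures bad prefixes} if the following holds for every process or composition of processes $p$: each computation of a strategy for $p$ that is not $p$-optimal has a finite prefix with no $p$-optimal extension.
\end{definition}

Suppose that a computation of the composed strategy has such a prefix. Starting from any word with the same input, we let the processes overwrite their outputs in turn. Each step is a win for Duplicator, and after finitely many steps the word begins with the bad prefix. Spoiler then wins against some other word, from which we start again. This produces a chain of winning strategies. For the details, see Appendix~\ref{app:comp}.

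\begin{theorem}[Compositionality]\label{thm:comp}
Suppose that $\A$ ensures bad prefixes. If $s_1,\dots,s_n$ are delay-dominant for $p_1,\dots,p_n$, respectively, then $s_1\pc\dots\pc s_n$ is delay-dominant for $p_1\pc\dots\pc p_n$.
\end{theorem}

\section{Synthesizing Delay-Dominant Strategies}\label{sec:synthesis}

In this section, we use the chain lemma to verify the automaton construction of~\cite{FP22}. We fix a process $p$ and an ACA $\A^c=(Q^c,q^c_0,\delta^c,F^c)$ for the complement of $\Lang(\A)$. If $\A$ describes $\varphi$, then $\A^c$ describes $\neg\varphi$.

\subsection{The ACA $\B$}

The first automaton reads pairs $(u,w)$ with $u\sim_pw$, encoded as $w$ together with a primed copy of the outputs of $p$ in $u$. It simulates $\game(u,w)$ and uses a mark $\bot$ to record that a rejecting state on $w$ still awaits its answer.

\begin{definition}[Product Automaton~\cite{FP22}]
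The ACA $\B$ has the states $(Q\times Q\times\{\top,\bot\})\cup Q^c$ and starts in $(q_0,q_0,\top)$. Its rejecting states are those with mark $\bot$ and those in $F^c$. On a pair $(a,b)$ of letters, a state $q\in Q^c$ has the transition $\delta^c(q,a)$, and a state $(q,\hat q,m)$ has the transition
\[
\bigwedge_{c\in\delta(q,a)}\ \bigvee_{\hat c\in\delta(\hat q,b)}\ \bigwedge_{\hat q'\in\hat c}\ \bigvee_{q'\in c}\ (q',\hat q',m'),
\]
where $m'=\bot$ if, and only if, $q'\notin F\land(\hat q'\in F\lor m=\bot)$. The transition of $(q_0,q_0,\top)$ has the additional disjunct $\delta^c(q^c_0,a)$, which we call the \emph{exit}.
\end{definition}

The difficulty is that $\B$ allows only finitely many marks $\bot$, whereas Duplicator may win a play with infinitely many. Suppose that Duplicator wins $\game(u,w)$ and yet $\B$ rejects. We then have a link from $u$ to $w$ and a link from $w$ back to $u$, and the delays along the chain $u,w,u,w,\dots$ descend forever. The proof is in Appendix~\ref{app:aca}.

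\begin{lemma}\label{lem:aca}
The ACA $\B$ accepts $(u,w)$ if, and only if, $u\dd w$.
\end{lemma}

\subsection{The UCA $\Add$}

Translate $\B$ into a UCA by (F2), and erase the primed variables from all transition labels. The result is the \emph{delay-dominance automaton} $\Add$ of~\cite{FP22}. Erasing variables in a universal automaton quantifies over them universally, so $\Add$ accepts the $p$-optimal words; see Appendix~\ref{app:uca}.

\begin{theorem}[Soundness, Completeness, and Complexity]\label{thm:uca}
A strategy $s$ for $p$ is delay-dominant if, and only if, $\Add$ accepts all computations of $s$. The automaton $\Add$ has $2^{O(|Q|^2+|Q^c|)}$ states, which is $2^{O(|\varphi|^2)}$ if $\A$ and $\A^c$ are obtained from $\varphi$ and $\neg\varphi$ by \textup{(F1)}. In doubly exponential time, one can decide whether a delay-dominant strategy exists and, if so, compute one.
\end{theorem}

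\section{Compositional Synthesis}

The guarantee for the synthesis algorithm of~\cite{FP22} now follows. Let $\A$ describe $\varphi$ and ensure bad prefixes, and suppose that Theorem~\ref{thm:uca} yields a strategy for every process. Their composition is delay-dominant by Theorem~\ref{thm:comp}, and hence remorsefree dominant by Theorem~\ref{thm:dom}. If $\varphi$ is realizable, then a strategy realizing it is among the alternatives, so every computation of the composition satisfies $\varphi$.

\section{Conclusion}

We have derived the compositionality of delay-dominance and the correctness of its automaton from a single lemma on chains of strategies. For the first result, the chain alternates between approaching a bad prefix and improving on it. For the second, it alternates between two fixed words. In both cases, the contradiction is that the last visit to a rejecting state cannot move to an earlier time infinitely often.

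\appendix

\section{Chains and Compositionality}

\subsection{Remorsefree Dominance (Proof of Theorem~\ref{thm:dom})}\label{app:dom}

\begin{proof}
It suffices to show that $u\dd w$ and $u\in\Lang(\A)$ imply $w\in\Lang(\A)$. In the acceptance game on $w$, Eve simulates $\game(u,w)$. She takes move~1 from an accepting run tree on $u$, moves~2 and~4 from Duplicator's winning strategy, and move~3 from Adam. Her own clause is that of move~2. Then $\ell(\beta)\leq\ell(\alpha)<\infty$, so she wins.
\end{proof}

\subsection{Playing Along a Chain (Proof of Lemma~\ref{lem:chain})}\label{app:chain}

\begin{proof}
All paths start in $q_0$, and we extend all plays simultaneously, round by round. Given the earlier rounds, we need for every $k$ a clause $c^k$ on $x^k$ and a next state $q^k\in c^k$ of $\pi^k$.

First, we choose the clauses by induction on $k$. The run tree $r$ supplies $c^0$. The link $\lambda^k$ supplies $c^{k+1}$: a Spoiler link does so as move~1, and a Duplicator link does so as move~2, in reply to $c^k$.

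Second, we choose the states. A Spoiler link $\lambda^k$ supplies $q^k$ as move~3, in reply to $c^k$. A Duplicator link $\lambda^k$ supplies $q^k$ as move~4, in reply to $q^{k+1}$. Every Duplicator link has a Spoiler link somewhere to its right, so working leftwards from the nearest one determines $q^k$.

The round played in the $k$-th game is thus $c^k,c^{k+1},q^{k+1},q^k$ for a Duplicator link and $c^{k+1},c^k,q^k,q^{k+1}$ for a Spoiler link. In both cases, it is legal and consistent with $\lambda^k$. Moreover, $\pi^0$ follows $r$.
\end{proof}

\subsection{Compositionality (Proof of Theorem~\ref{thm:comp})}\label{app:comp}

\begin{proof}
Let $p=p_1\pc\dots\pc p_n$, and suppose that a computation $w$ of $s_1\pc\dots\pc s_n$ is not $p$-optimal. Then there is an $h\geq0$ such that no word sharing its first $h$ letters with $w$ is $p$-optimal. Let $X=\{x\mid x\sim_pw\}$. For $x\in X$, we have $s_i[x]\in X$. We also have $x\dd s_i[x]$, since $s_i$ is delay-dominant. Thus, there is a winning Duplicator link from $x$ to $s_i[x]$.

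A \emph{sweep} applies $s_1[\cdot],\dots,s_n[\cdot]$ in turn. Suppose that $x\in X$ shares its first $j$ letters with $w$. Outputs depend only on earlier letters, so $s_i[x]$ agrees with $s_i[w]=w$ on $O_{p_i}$ in the first $j+1$ letters. Outside $O_{p_i}$, it equals $x$. Hence, each step of a sweep preserves the first $j$ letters and corrects the outputs of one process in the next letter. After the sweep, the word shares $j+1$ letters with $w$.

Consequently, $h$ sweeps lead from any $x\in X$ to a word $y\in X$ that is not $p$-optimal. By determinacy, Spoiler wins $\game(x',y)$ for some $x'\in X$. This is a winning Spoiler link from $y$ to $x'$. Repeating the construction from $x'$, and so on, gives a chain of winning strategies, contradicting Corollary~\ref{cor:descent}.
\end{proof}

\section{Correctness of the Automata}

\subsection{The Language of $\B$ (Proof of Lemma~\ref{lem:aca})}\label{app:aca}

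\begin{proof}
Until Eve takes the exit, the acceptance game of $\B$ on $(u,w)$ has the moves of $\game(u,w)$, with Eve as Duplicator and Adam as Spoiler. By induction, the mark at time $j$ is $\bot$ precisely if there is an $i\leq j$ with $\beta_i\in F$ and $\alpha_i,\dots,\alpha_j\notin F$. A visit of $\beta$ to $F$ that is never answered thus causes infinitely many marks $\bot$, and one that is answered causes only finitely many. For every play without exit, this gives:
\begin{enumerate}
\item[(a)] If $\bot$ occurs finitely often, then $\ell(\alpha)\geq\ell(\beta)$.
\item[(b)] If $\bot$ occurs infinitely often and $\ell(\beta)<\infty$, then $\ell(\alpha)<\ell(\beta)$.
\end{enumerate}

First, let $\B$ accept $(u,w)$. Duplicator follows a winning strategy of Eve. If it never takes the exit, Duplicator wins by~(a). If it takes the exit in round $j$, then $\alpha_j=q_0$, and $\A^c$ accepts the suffix $u_ju_{j+1}\ldots$. By determinacy, Adam wins the acceptance game of $\A$ on this suffix. From then on, Duplicator uses his strategy for move~4 and plays move~2 arbitrarily. This forces $\ell(\alpha)=\infty$, so Duplicator wins again. Hence, $u\dd w$.

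Second, let $\tau$ be a winning strategy of Duplicator in $\game(u,w)$, and suppose that $\B$ rejects $(u,w)$. Then $\A$ has an accepting run tree $r$ on $u$, since otherwise Eve would win by taking the exit at once. By determinacy, Adam has a winning strategy for $\B$ on $(u,w)$. Restricted to plays without exit, it is a strategy $\mu$ of Spoiler in $\game(u,w)$ that forces infinitely many marks $\bot$. Apply Lemma~\ref{lem:chain} to $r$ and the chain
\[
u\xrightarrow{\ \tau\ }w\xrightarrow{\ \mu\ }u\xrightarrow{\ \tau\ }w\xrightarrow{\ \mu\ }\cdots.
\]
The path $\pi^0$ has finite delay, as it is a branch of $r$. Using~\eqref{eq:win} for $\tau$ and~(b) for $\mu$ alternately, we obtain
\[
\infty>\ell(\pi^0)\geq\ell(\pi^1)>\ell(\pi^2)\geq\ell(\pi^3)>\cdots,
\]
which is impossible.
\end{proof}

\subsection{The Language and Size of $\Add$ (Proof of Theorem~\ref{thm:uca})}\label{app:uca}

\begin{proof}
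The runs of $\Add$ on $w$ are exactly the runs of the UCA for $\B$ on the pairs $(u,w)$ with $u\sim_pw$. Thus, $\Add$ accepts $w$ if, and only if, $\B$ accepts all these pairs. By Lemma~\ref{lem:aca}, this means that $w$ is $p$-optimal, which proves the first claim. Since $\B$ has $2|Q|^2+|Q^c|$ states, the size bounds follow from (F2) and (F1). For synthesis, also erase the variables outside $I_p\cup O_p$, if there are any, and apply (F3) to the resulting UCA of exponential size.
\end{proof}

\begin{remark}[Finite-State Strategies]\label{rem:finite}
The results also hold if all strategies, including the alternative ones, are required to be finite Moore machines. It suffices to check that a finite-state strategy $s$ that is not delay-dominant already fails against a finite-state alternative. By Lemma~\ref{lem:aca}, the pairs $(u,s[u])$ for which $u\dd s[u]$ fails form an $\omega$-regular language. Being nonempty, it contains an ultimately periodic pair. For this pair, $u=t[u]$ holds for a finite Moore machine $t$ that ignores its inputs.
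\end{remark}

\end{document}
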